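\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Ball}{\mathrm{B}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Bourgain--Brezis inequalities in quantum Euclidean spaces]{Bourgain--Brezis inequalities \\ in quantum Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
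We prove the limiting Sobolev inequalities over quantum Euclidean spaces and tori, with constants independent of the deformation. A differential form of any positive degree with coefficients in a critical Sobolev or Besov space becomes bounded after subtracting an exact form from the same space. The exterior derivative may be replaced by the adjoint of any cocanceling operator. In particular, $\operatorname{div} Y = f$ has a solution in $L_\infty \cap \dot W^{1,n}$ for $f \in L_n$, and the question of Bourgain and Brezis on the spaces $W^{n/p,p}$ has a positive answer for all degrees, exponents and deformations. By duality, canceling elliptic operators satisfy $L_1$ estimates in Lorentz and Besov spaces with second index $1$.
\end{abstract}

\maketitle
\tableofcontents

\section*{\bf Introduction}

Singular integrals control the solutions of an elliptic system in $L_p$ for $1<p<\infty$, and this control is lost at both ends of the range. Some basic estimates in geometry and PDEs nevertheless hold there. One is the isoperimetric inequality $\|u\|_{n/(n-1)} \lesssim \|\nabla u\|_1$. Another is the discovery by Bourgain and Brezis that underdetermined systems have bounded solutions at the critical regularity, where the Sobolev embedding into $L_\infty$ fails. The classical proofs use truncations, slices or pointwise suprema. We shall obtain these results for noncommutative Euclidean spaces and tori, using only the order structure of the algebra and estimates for scalar kernels.

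Fix $n \ge 2$ and a real antisymmetric $n \times n$ matrix $\Theta$. The quantum Euclidean space $\RR_\Theta$ is generated by unitaries $\lambda_\Theta(\xi)$, $\xi \in \R^n$, which form a projective representation with
$$\lambda_\Theta(\xi)\lambda_\Theta(\eta) = e^{2\pi i \langle \xi,\Theta\eta\rangle}\lambda_\Theta(\eta)\lambda_\Theta(\xi).$$
Its trace is $\tau(\int f(\xi)\lambda_\Theta(\xi)\,d\xi)=f(0)$. Taking $\xi \in \Z^n$ and $\tau(\lambda_\Theta(\xi))=\delta_{\xi,0}$ gives the quantum torus $\A_\Theta$. Both von Neumann algebras carry the translations $\sigma^z(\lambda_\Theta(\xi)) = e^{2\pi i\langle z,\xi\rangle}\lambda_\Theta(\xi)$, their generators $\partial_j$, and the multipliers $\mu(D): \lambda_\Theta(\xi) \mapsto \mu(\xi)\lambda_\Theta(\xi)$.

The convolutions we use can be expressed in the kernel calculus of Gonz\'alez-P\'erez, Junge and Parcet \cite{GJP}. They place kernels in $\RR_\Theta \bar\otimes \RR_\Theta^{\mathrm{op}}$, where positive kernels give completely positive maps and where $\kappa \mapsto \kappa(x-y)$ survives as a $*$-homomorphism $\pi_\Theta$ on $L_\infty(\R^n)$. The operator with kernel $\pi_\Theta(\kappa)$ is
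$$\kappa * a = (id \otimes \tau)\big(\pi_\Theta(\kappa)(\1 \otimes a)\big) = \int_{\R^n} \kappa(z)\,\sigma^{-z}(a)\,dz,$$
and the constant kernel gives the trace. Pointwise inequalities $0 \le \kappa_1 \le \kappa_2$ therefore become operator inequalities
$$0 \le \kappa_1 * a \le \kappa_2 * a \le \|\kappa_2\|_\infty \tau(a)\1 \qquad (a \ge 0).$$
In \cite{GJP} this calculus yields linear estimates for $1<p<\infty$. Here we use these inequalities, the last of which rests on the trace identity in \cite[Appendix B]{GJP}, to build the majorants required by a nonlinear construction.

\begin{center}\textit{Bounded solutions at the critical index}\end{center}

Bourgain and Brezis proved that $\operatorname{div}Y=f \in L_n$ can be solved with $Y \in L_\infty \cap \dot W^{1,n}$ \cite{BB1}. In \cite{BB2} they showed that for every $l$-form $\Phi \in \dot W^{1,n}$ with $1 \le l \le n-1$ there is $Y \in L_\infty \cap \dot W^{1,n}$ with $dY=d\Phi$. They asked whether the same holds in $\dot W^{s,p}$ when $sp=n$. The Hilbertian case was studied by Maz'ya \cite{Ma}, and the divergence equation in further spaces by Bousquet, Mironescu and Russ \cite{BMR}. The closest result to ours is due to Bousquet, Russ, Wang and Yung \cite{BRWY}. It gives a positive answer in the Triebel--Lizorkin scale over $\R^n$ under the restriction $n-l<p$.

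Fix a real even $\chi \in \mathcal{C}_c^\infty(\{|\xi|<1\})$ with $\chi(\xi)=1$ for $|\xi| \le \frac12$, and put $\psi = \chi - \chi(2\,\cdot)$. The Sobolev and Besov spaces $H^s_p, B^s_{p,q} \subset L_p$ with $s>0$ carry the homogeneous seminorms
$$|a|_{H^s_p} = \big\| |D|^s a \big\|_p, \qquad |a|_{B^s_{p,q}} = \Big\| \big(2^{ks}\|\psi(2^{-k}D)a\|_p\big)_{k \in \Z}\Big\|_{\ell_q}.$$
The letters $E,V$ denote finite-dimensional complex Hilbert spaces. Vector-valued spaces are defined coordinatewise.

\begin{TheoA}
Let $\M$ be $\RR_\Theta$ or $\A_\Theta$. Let $P(\xi): E \to V$ be a homogeneous polynomial of degree $m \ge 1$ such that the spaces $\Ran P(\xi)$, $\xi \in \R^n$, span $V$. Put $s=n/p$ and let $X$ be one of the scales
$$H_p \quad (1<p<\infty), \qquad B_{p,q} \quad (1 \le p<\infty, \ 1 \le q \le \infty).$$
Given $\Phi \in X^s(\M;V)$, with $\tau(\Phi)=0$ if $\M=\A_\Theta$, there exists $u \in X^{s+m}(\M;E)$ such that $Y = \Phi - P(D)u$ satisfies
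$$\|Y\|_\infty + |Y|_{X^s} + |u|_{X^{s+m}} \le C\,|\Phi|_{X^s}.$$
The constant $C$ depends only on $n,p,q$ and $P$.
\end{TheoA}

The condition on $P$ says that its adjoint is cocanceling in the sense of Van Schaftingen. It is already necessary for $\Theta=0$ and $X^s=H^1_n$ \cite{VS}. Let us comment on the statement.
\begin{itemize}
\item The exterior derivative from $(l-1)$-forms to $l$-forms satisfies the hypothesis for $1 \le l \le n$, and then $dY=d\Phi$. Since $W^{s,p}$ is $H^s_p$ for integer $s$ and $B^s_{p,p}$ otherwise, this answers the question of Bourgain and Brezis for all $l$, all $1<p<\infty$ and all $\Theta$. The divergence equation is Corollary \ref{CorDiv}.
\item For invertible $\Theta$ one has $L_p(\RR_\Theta) \subset L_\infty(\RR_\Theta)$. The content of the theorem is then the estimate, which involves only the homogeneous seminorm and is uniform in $\Theta$.
\item For $\Theta=0$ the theorem goes beyond the range of \cite{BRWY}. We recall recent announcements for the remaining degrees in the Euclidean Sobolev scale, based on Maz'ya's $\Phi$-inequalities \cite{St2}. We cannot give a precise reference for them, and we claim no priority in that special case.
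\end{itemize}

\begin{center}\textit{Limiting Sobolev inequalities}\end{center}

A homogeneous operator $A(D)$ of order $m$ from $E$ to $V$ is \emph{elliptic} if $A(\xi)$ is injective for $\xi \ne 0$, and \emph{canceling} if $\bigcap_{\xi \neq 0}\Ran A(\xi) = \{0\}$. Van Schaftingen \cite{VS} proved that these two conditions characterize the inequality $\|\nabla^{m-1}u\|_{n/(n-1)} \lesssim \|A(D)u\|_1$ on $\R^n$. Its refinements with second index $1$ are due to Hernandez and Spector \cite{HS} for div-curl systems and to Stolyarov \cite{St1} in general.

On the noncommutative side, Sobolev embeddings with $p>1$ appear in \cite{XXY} for quantum tori, and Besov spaces over $\RR_\Theta$ are studied in \cite{Mc}. Lafleche \cite{La} proved the inequality for the gradient, $p=1$ included, over the Weyl algebra. We know of no earlier noncommutative result for general canceling operators. Write $W^{m,1}$ for the space of $u \in L_1$ whose derivatives up to order $m$ lie in $L_1$.

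\begin{TheoB}
Let $\M$ be $\RR_\Theta$ or $\A_\Theta$, and let $A(D)$ be elliptic and canceling of order $m$. Let $u \in W^{m,1}(\M;E)$, with $\tau(u)=0$ if $\M=\A_\Theta$. Then, with constants independent of $\Theta$:
\begin{itemize}
\item[\emph{i)}] For $1<t\le\infty$ with conjugate exponent $t'$,
$$\sum_{k \in \Z} 2^{k(m-n/t')}\big\|\psi(2^{-k}D)u\big\|_t \lesssim \|A(D)u\|_1.$$
\item[\emph{ii)}] For $0<l<n$ and $|\alpha|=m-l$,
$$\|\partial^\alpha u\|_{L_{n/(n-l),1}(\M)} \lesssim \|A(D)u\|_1.$$
\end{itemize}
\end{TheoB}

The gradient gives $W^{1,1}(\M) \subset L_{n/(n-1),1}(\M)$. The symmetric gradient gives the Korn--Sobolev inequality, and $(d,d^*)$ on forms of degree between $2$ and $n-2$ gives the Hodge--Sobolev inequality.

\begin{center}\textit{The method}\end{center}

From \cite{BB1,BB2} we take the idea of damping the partial sums of a Littlewood--Paley series by majorants which vary slowly in all directions but one, along arithmetic progressions of scales. We also take from them the iteration which removes the resulting error. We add two ingredients.

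The first is a renorming of Besov spaces by a noncommutative Wiener amalgam, in the spirit of Pisier's mixed norms \cite{Pi}. It behaves locally like $L_r$ with $r$ large, and makes the error small for every $p$.

The second deals with Sobolev spaces. Noncommutative square functions are not stable under termwise multiplication by contractions, so the error cannot be estimated as in \cite{BB2,BRWY}. We only ever estimate it in Besov norms, and we show that the gap between $H^s_p$ and $B^s_{p,p}$ is absorbed by $L_\infty$. Commutative relatives of this principle are Wolff's inequality \cite{HW} and the separation of scales in \cite{St2}.

\section{\bf Kernels and operator majorants}

\subsection{Admissible actions}

Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$ and a weak-$*$ continuous trace preserving action $\sigma$ of $\R^n$. We call the triple \emph{admissible} if
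\begin{equation}\label{Adm}
\int_{[0,1]^n}\sigma^z(a)\,dz \le \tau(a)\1 \qquad \mbox{for } a \in L_1(\M)_+.
\end{equation}
Equality holds in $\A_\Theta$. In $\RR_\Theta$ we have $\int_{\R^n}\sigma^z(a)\,dz=\tau(a)\1$, see \cite[Appendix B]{GJP}. Hence
\begin{equation}\label{Resc}
\big(\RR_\Theta,\ R^{-n}\tau,\ (\sigma^{Rz})_{z \in \R^n}\big) \mbox{ is admissible for every } R>0.
\end{equation}
In Sections 1--3 we fix an admissible triple. No constant will depend on it.

For $\kappa \in L_1(\R^n)$ set $\widehat\kappa(D)a = \kappa * a = \int \kappa(z)\sigma^{-z}(a)\,dz$. The Arveson spectrum $\spec(a)$ is the smallest closed set such that $\mu(D)a=0$ for all $\mu \in \mathcal{C}_c^\infty$ supported off it. We have $\spec(a^*)=-\spec(a)$, and $\spec(ab) \subset \spec(a)+\spec(b)$ for compact spectra. Also $\mu(D)a=a$ if $\mu \in \mathcal{C}_c^\infty$ equals $1$ near $\spec(a)$. We write $\Ball_\lambda = \{|\xi| \le \lambda\}$, and fix a Schwartz probability density $\rho$ with $\widehat\rho$ supported in $\Ball_1$.

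\subsection{Domination}

Let $0<\theta \le 1$. The function $t^\theta$ is operator monotone. If $b \in \M_+$, $\kappa$ is a probability density and $F$ is a self-adjoint contraction, the Jensen inequalities of Choi \cite{Ch} and Hansen \cite{Ha} give
\begin{equation}\label{Jensen}
\kappa * b^\theta \le (\kappa * b)^\theta, \qquad Fb^\theta F \le (FbF)^\theta.
\end{equation}
For $b,b' \ge 0$ we also have \cite{FK}
\begin{equation}\label{Rot}
\tau\big((b+b')^\theta\big) \le \tau(b^\theta)+\tau(b'^{\,\theta}), \qquad \tau\big((FbF)^\theta\big) \le \tau(b^\theta).
\end{equation}
The first inequality in \eqref{Rot} extends to series by normality, and it is reversed for exponents $\theta \ge 1$.

We write $a \lhd b$ if $\re(\zeta a) \le b$ for every unimodular $\zeta \in \mathbb{C}$. For self-adjoint $a$ this means $\pm a \le b$. The relation is additive, and $a \lhd |\re a|+|\im a|$ always holds. If $a \lhd b$, then
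$$\re a, \, \im a \lhd b, \qquad \kappa * a \lhd |\kappa| * b, \qquad FaF \lhd FbF, \qquad \|a\|_p \le 2\|b\|_p$$
for complex $\kappa \in L_1(\R^n)$ and self-adjoint $F \in \M$. The last inequality holds because $\pm a \le b$ forces $a=b^{1/2}yb^{1/2}$ with $\|y\|_\infty \le 1$.

\begin{lemma}\label{Bern}
Let $\lambda \ge 1$, $1 \le p<\infty$ and $|\kappa(z)| \le \lambda^n(1+\lambda|z|)^{-n-1}$. Then $\|\kappa * a\|_\infty \lesssim \lambda^{n/p}\|a\|_p$. In particular, $\|a\|_\infty \lesssim \lambda^{n/p}\|a\|_p$ if $\spec(a) \subset \Ball_\lambda$.
\end{lemma}

\begin{proof}
By linearity, density and domination we may assume that $a$ is positive and bounded and that $\kappa$ equals its upper bound. The suprema of $\kappa$ over the unit lattice cubes add up to $O(\lambda^n)$. So \eqref{Jensen} and \eqref{Adm} give $\kappa * a \le C(\kappa * a^p)^{1/p} \le C'(\lambda^n\tau(a^p))^{1/p}\1$. For the last assertion write $a=\chi(D/4\lambda)a$.
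\end{proof}

\subsection{Function spaces}

Let $\psi_0=\chi$ and $\psi_k=\psi(2^{-k}\cdot)$ for $k \ge 1$. The latter is supported in $\{2^{k-2} \le |\xi| \le 2^k\}$. Put $\Delta_k=\psi_k(D)$, $\Delta_{-1}=0$ and $\widetilde\Delta_k=\Delta_{k-1}+\Delta_k+\Delta_{k+1}$, so that $\widetilde\Delta_k\Delta_k=\Delta_k$. These maps commute with taking adjoints. For $s>0$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, our spaces are normed by
$$\|a\|_{H^s_p}=\|\langle D\rangle^s a\|_p, \qquad \|a\|_{B^s_{p,q}}=\big\|(2^{ks}\|\Delta_k a\|_p)_{k \ge 0}\big\|_{\ell_q}.$$

For $1<p<\infty$ we use Mikhlin's theorem: if $\mu$ is smooth and $|\partial^\alpha\mu(\xi)| \le |\xi|^{-|\alpha|}$ for $|\alpha| \le n+1$, then $\mu(D)$ has norm at most $C_{n,p}$ on $L_p(\M)$. Indeed, $L_p(\M)$ is UMD with a constant depending only on $p$ \cite{PX}, so $\mu$ is a multiplier on $L_p(\R^n;L_p(\M))$ \cite{HNVW}, and this bound transfers to the isometric action $\sigma$ \cite{BGM}. If $|\partial^\alpha\mu| \lesssim \langle\xi\rangle^{-|\alpha|}$ for all $\alpha$, then $\mu(D)=\sum_k(\mu\psi_k)(D)$ is also bounded on every $B^s_{p,q}$, since the kernels of $\mu\psi_k$ are bounded in $L_1(\R^n)$. These facts and the integrability of the kernel of $|\xi|^s\chi(\xi)$ give, in both scales,
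\begin{equation}\label{Hom}
\|a\|_{X^s} \sim \|a\|_p+|a|_{X^s}, \qquad \|a\|_{X^s} \sim |a|_{X^s} \ \mbox{ if } \Delta_0a=0.
\end{equation}

\begin{lemma}\label{LP}
Let $s>0$.
\begin{itemize}
\item[\emph{i)}] If $\spec(x_k) \subset \Ball_{C2^k}$, then $\|\sum_{k \ge 0}x_k\|_{B^s_{p,q}} \lesssim_C \|(2^{ks}\|x_k\|_p)\|_{\ell_q}$.
\item[\emph{ii)}] $B^s_{p,p} \subset H^s_p$ for $1<p \le 2$, and $H^s_p \subset B^s_{p,p}$ for $2 \le p<\infty$.
\item[\emph{iii)}] For $2 \le p<\infty$ and finitely many self-adjoint $x_k \in L_p$,
$$\Big\|\sum_k 2^{-ks}\widetilde\Delta_kx_k\Big\|_{H^s_p} \lesssim \Big\|\Big(\sum_k x_k^2\Big)^{1/2}\Big\|_p.$$
\end{itemize}
\end{lemma}

\begin{proof}
These facts are standard, see \cite{XXY} for quantum tori. In i), $\Delta_jx_k=0$ unless $k \ge j-O(1)$, and we sum a geometric series. Let $T_k=2^{-ks}\langle D\rangle^s\widetilde\Delta_k$. The map $(x_k) \mapsto \sum T_kx_k$ is bounded from $\ell_p(L_p)$ to $L_p$ for $p=1,2$. The map $x \mapsto (2^{ks}\langle D\rangle^{-s}\Delta_kx)$ is bounded from $L_p$ to $\ell_p(L_p)$ for $p=2,\infty$. Interpolation gives ii). Finally, for $y \in L_{p'}$ and random signs $\varepsilon_k$,
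$$\tau\Big(y\sum_k T_kx_k\Big)=\mathbb{E}\,\tau\Big(\Big(\sum_k\varepsilon_kT_ky\Big)\Big(\sum_k\varepsilon_kx_k\Big)\Big).$$
Mikhlin's theorem bounds the first factor in $L_{p'}$ by $C\|y\|_{p'}$. The Khintchine inequality $\mathbb{E}\|\sum\varepsilon_kx_k\|_p \lesssim \|(\sum x_k^2)^{1/2}\|_p$, see \cite{PX}, then gives iii).
\end{proof}

\section{\bf Critical Besov spaces}

In this section $1 \le p<\infty$, $1 \le q \le \infty$, $s=n/p$ and $B=B^s_{p,q}$.

\subsection{A noncommutative amalgam}

Fix an even integer $r>\max\{n,p\}$. Put $\theta=p/r$, choose $N>n/\theta$, and set
$$w(z)=(1+|z|)^{-N}, \qquad w^\ell(z)=w(z/\ell) \quad (\ell>0).$$
For $b \in \M_+$ and $a \in \M$ define, with values in $[0,\infty]$,
$$G_\ell(b)=\ell^{-n}\tau\big((w^\ell * b)^\theta\big), \qquad [a]_\ell=\inf\big\{G_\ell(b)^{1/p}: b \in \M_+, \ a \lhd b^{1/r}\big\}.$$
For a function on $\R^n$, the quantity $[a]_\ell$ is comparable to the $\ell_p$-sum of its $L_r$ norms over the cubes of side $\ell$. Let $\|\kappa\|_{(\ell)}=\int|\kappa(z)|(1+|z|/\ell)^Ndz$. From $w(x)w(y) \le w(x \pm y)$ we get $w^\ell * |\kappa| \le \|\kappa\|_{(\ell)}w^\ell$, and so
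\begin{equation}\label{Gconv}
G_\ell(|\kappa| * b) \le \|\kappa\|_{(\ell)}^\theta\, G_\ell(b).
\end{equation}
Write $W(z)=w(z)^2$ and $W_\lambda(z)=\lambda^nW(\lambda z)$. The kernel of $\chi(D/4\lambda)$ is $O(W_\lambda)$. Hence \eqref{Jensen} shows that
\begin{equation}\label{Repr}
\spec(a) \subset \Ball_\lambda \ \mbox{ and } \ a \lhd b^{1/r} \quad \Longrightarrow \quad a \lhd C\,(W_\lambda * b)^{1/r}.
\end{equation}

\begin{lemma}\label{Amal}
The following hold with constants depending only on $n,p,r,N$:
\begin{itemize}
\item[\emph{i)}] $[\zeta a]_\ell=|\zeta|[a]_\ell$ for $\zeta \in \mathbb{C}$, and $[a+a']_\ell^{1/2} \le [a]_\ell^{1/2}+[a']_\ell^{1/2}$. Moreover $[\re a]_\ell,[\im a]_\ell \le [a]_\ell$, and $[a]_\ell \le [b]_\ell$ whenever $a \lhd b$.
\item[\emph{ii)}] $[\kappa * a]_\ell \le \|\kappa\|_{(\ell)}[a]_\ell$.
\item[\emph{iii)}] $[a]_{\ell'} \lesssim [a]_\ell \le (\ell'/\ell)^{n/p}[a]_{\ell'}$ for $\ell \le \ell'$.
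\item[\emph{iv)}] $[FaF]_\ell \lesssim [a]_\ell$ if $F$ is a self-adjoint contraction with $\spec(F) \subset \Ball_{4/\ell}$.
\item[\emph{v)}] $\lambda^{n/r}[a]_{1/\lambda} \sim \lambda^{n/p}\|a\|_p$ if $\spec(a) \subset \Ball_\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Only the triangle inequality needs proof. Let $a \lhd b^{1/r}$, $a' \lhd b'^{\,1/r}$ and $0<t<1$. Put $c=t^{-r}b+(1-t)^{-r}b'$. Then $b^{1/r} \le tc^{1/r}$ and $b'^{\,1/r} \le (1-t)c^{1/r}$, so $a+a' \lhd c^{1/r}$. By \eqref{Rot},
$$[a+a']_\ell \le \big(t^{-p}[a]_\ell^p+(1-t)^{-p}[a']_\ell^p\big)^{1/p} \le \frac{[a]_\ell}{t}+\frac{[a']_\ell}{1-t}.$$
Now minimize in $t$.

ii) Normalize $\|\kappa\|_1=1$, so that $\|\kappa\|_{(\ell)} \ge 1$. If $a \lhd b^{1/r}$, then $\kappa * a \lhd (|\kappa| * b)^{1/r}$ by \eqref{Jensen}, and \eqref{Gconv} applies.

iii) The second inequality follows from $w^\ell \le w^{\ell'}$. Looking at a lattice point nearest to $z/\ell$, we see that
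$$w(z/\ell') \lesssim \sum_{\nu \in \Z^n}w(\nu\ell/\ell')\,w(z/\ell-\nu).$$
Thus $w^{\ell'} * b \le C\sum_\nu w(\nu\ell/\ell')\sigma^{-\ell\nu}(w^\ell * b)$. Since $\sum_\nu w(\nu\ell/\ell')^\theta \lesssim (\ell'/\ell)^n$, inequality \eqref{Rot} gives $G_{\ell'}(b) \lesssim G_\ell(b)$.

For iv) and v) we claim that, if $x \in \M$ is self-adjoint with $\spec(x) \subset \Ball_{4r/\ell}$ and $b \in \M_+$, then
\begin{equation}\label{Sampl}
G_\ell(xbx) \lesssim \ell^{-n}\tau\Big(\big(x\,(w^\ell * b)\,x\big)^\theta\Big).
\end{equation}
Let $h=\ell/32r$ and $x_\nu=\sigma^{-h\nu}(x)$. Take a Schwartz function $\gamma$ with $\widehat\gamma=1$ on $\Ball_{1/4}$ and $\widehat\gamma$ supported in $\Ball_{1/2}$. The sampling formula for bounded band-limited functions, tested against normal functionals, gives $\sigma^{-z}(x)=\sum_\nu\gamma(z/h-\nu)x_\nu$. We apply the inequality $|\sum t_\nu y_\nu|^2 \le (\sum|t_\nu|)\sum|t_\nu||y_\nu|^2$ with $y_\nu=\sigma^{-z}(b)^{1/2}x_\nu$ and obtain
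$$\sigma^{-z}(xbx) \le C\sum_\nu w(z/h-\nu)^2\,x_\nu\,\sigma^{-z}(b)\,x_\nu.$$
Since $h \sim \ell$, we have $w^\ell(z)\,w(z/h-\nu)^2 \lesssim w(\nu)\,w^\ell(z-h\nu)$. Integrating against $w^\ell(z)\,dz$ yields
$$w^\ell * (xbx) \le C\sum_\nu w(\nu)\,\sigma^{-h\nu}\big(x\,(w^\ell * b)\,x\big).$$
Now \eqref{Sampl} follows from \eqref{Rot} and $\sum w(\nu)^\theta<\infty$.

iv) If $a \lhd b^{1/r}$, then $FaF \lhd (FbF)^{1/r}$ by \eqref{Jensen}. Moreover $G_\ell(FbF) \lesssim G_\ell(b)$ by \eqref{Sampl} and \eqref{Rot}.

v) If $a \lhd b^{1/r}$, then \eqref{Repr} and $W_\lambda(z) \le \lambda^nw(\lambda z)$ give $\|a\|_p^p \lesssim \lambda^{n\theta-n}G_{1/\lambda}(b)$. For the converse we may assume $a=a^*$. Then $a \lhd (a^r)^{1/r}$, and \eqref{Sampl} with $x=a^{r/2}$ and $b=\1$ gives $G_{1/\lambda}(a^r) \lesssim \lambda^{n-n\theta}\|a\|_p^p$.
\end{proof}

\subsection{Anisotropic majorants}

Fix a unit vector $\omega$ and use orthonormal coordinates $\xi=(\xi_1,\xi')$ in which $\omega=(1,0)$.

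\begin{lemma}\label{Major}
Let $\lambda,L \ge 1$ and $\ell=L/\lambda$. Let $a \in L_p$ be self-adjoint with $\spec(a) \subset \Ball_\lambda$. Then there is $U \in \M \cap L_p$ such that
$$\pm a \le U, \qquad \spec(U) \subset \big\{|\xi| \le \lambda, \ |\xi'| \le \lambda/L\big\}, \qquad [U]_\ell \lesssim L^{(n-1)/r}[a]_\ell.$$
\end{lemma}

\begin{proof}
Assume $a \neq 0$. By Lemmas \ref{Bern} and \ref{Amal}, $a$ is bounded and $0<[a]_\ell<\infty$. Choose $b$ with $\pm a \le b^{1/r}$ and $G_\ell(b)^{1/p} \le 2[a]_\ell$. Let $Sz=\lambda(z_1,z'/L)$ and write $f_S=\det(S)\,f \circ S$. Since $|z|/\ell \le |Sz| \le \lambda|z|$, we have
\begin{equation}\label{fS}
\|f_S\|_{(\ell)} \le \|f\|_{(1)}
\end{equation}
and, for all $y,z \in \R^n$,
$$W(Sy)\,W_\lambda(z) \le L^{n-1}W(Sy)\,W_S(z) \le L^{n-1}W_S(z-y).$$
Put $c=(L^{n-1}W_S * b)^{1/r}$. By \eqref{Repr} and operator monotonicity,
$$\pm W(Sy)^{1/r}a \le C\,\sigma^{-y}(c).$$
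Integrating against $\rho_S(y)\,dy$ gives $\pm a \le U:=C'\rho_S * c$, with $C'$ independent of $S$. The spectrum of $U$ lies in $S\Ball_1$, as required. By Lemma \ref{Amal} ii), \eqref{Gconv} and \eqref{fS},
$$[U]_\ell \lesssim [c]_\ell \le G_\ell(L^{n-1}W_S * b)^{1/p} \lesssim L^{(n-1)/r}[a]_\ell.$$
Finally $U \in L_p$ by Lemma \ref{Amal} iii) and v).
\end{proof}

\subsection{Bounded approximation}

For $L=2^d$ with $d \ge 1$ an integer, put $\ell_k=2^{-k}L$ and
$$\mathcal{N}_L(\varphi)=\Big\|\big(2^{kn/r}[\Delta_k\varphi]_{\ell_k}\big)_{k \ge 0}\Big\|_{\ell_q}.$$
By Lemma \ref{Amal}, $\mathcal{N}_L^{1/2}$ is subadditive and
\begin{equation}\label{Equiv}
\mathcal{N}_L(\varphi) \lesssim \|\varphi\|_B \lesssim L^{n/p}\mathcal{N}_L(\varphi).
\end{equation}
Constants which may depend on $L$ are written $C_L$. A \emph{homogeneous symbol} is a smooth function on $\R^n \setminus \{0\}$ which is positively homogeneous of degree $0$. For such $\mu$ we write $\mu^\circ=(1-\chi)\mu$.

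\begin{proposition}\label{Approx}
Given $L$, $\omega$ and $\varphi \in B$, there is $e \in B$ such that
$$\|\varphi-e\|_\infty+\|e\|_B \le C_L\,\mathcal{N}_L(\varphi)$$
and such that, for every homogeneous symbol $\mu$ with $\mu(\omega)=\mu(-\omega)=0$,
$$\mathcal{N}_L(\mu^\circ(D)e) \le C_\mu L^{-1/r}\mathcal{N}_L(\varphi)$$
with $C_\mu$ independent of $L$.
\end{proposition}

\begin{proof}
Treating real and imaginary parts separately, we assume $\varphi=\varphi^*$.

\medskip\noindent\textbf{A. The construction.} Let $\varphi_k=\Delta_k\varphi$ and $c_k=2^{kn/r}[\varphi_k]_{\ell_k}$. Let $U_k$ be the majorant of $\varphi_k$ given by Lemma \ref{Major} with $\lambda=2^k$. By Lemmas \ref{Bern} and \ref{Amal},
$$\|U_k\|_\infty+2^{ks}\|U_k\|_p \le C_Lc_k.$$
By homogeneity we may assume $\mathcal{N}_L(\varphi)=1/C_L$, so that $0 \le U_k \le \1$. Put $F_k=0$ for $k<0$ and
$$F_k=(\1-U_k)F_{k-d}(\1-U_k)+\varphi_k \qquad (k \ge 0).$$
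By induction $F_k$ is self-adjoint, $\spec(F_k) \subset \Ball_{4 \cdot 2^k}$ and
$$\pm F_k \le (\1-U_k)^2+U_k \le \1.$$
Writing $F=F_{k-d}$, define
$$e_k=F+\varphi_k-F_k=U_kF+FU_k-U_kFU_k.$$
Then $\|e_k\|_p \le 3\|U_k\|_p$ and
\begin{equation}\label{Spe}
\spec(e_k) \subset \big\{|\xi| \le 4 \cdot 2^k, \ |\xi'| \le 6 \cdot 2^k/L\big\}.
\end{equation}
By Lemma \ref{LP} i), $e=\sum e_k$ satisfies $\|e\|_B \le C_L\mathcal{N}_L(\varphi)$. The sums
$$\sum_{k \le K}(\varphi_k-e_k)=F_K+F_{K-1}+\cdots+F_{K-d+1}$$
converge to $\varphi-e$ in $L_p$. Hence $\|\varphi-e\|_\infty \le d$, which proves the first estimate.

\medskip\noindent\textbf{B. The error.} From $(\1 \mp F)U_k(\1 \mp F) \ge 0$ and $\pm U_kFU_k \le U_k$ we get $\pm e_k \le 2U_k+FU_kF$. Since $\spec(F) \subset \Ball_{4/\ell_k}$, Lemma \ref{Amal} i) and iv) give
$$[e_k]_{\ell_k} \lesssim [U_k]_{\ell_k} \lesssim L^{(n-1)/r}2^{-kn/r}c_k.$$
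Let $D_i$ be the multiplier $\xi_i$, with $i \ge 2$. Fix $\eta \in \mathcal{C}_c^\infty$ equal to $1$ on $\Ball_{10}$, put $\eta_i(\xi)=\xi_i\eta(\xi)$, and let $S$ be as in Lemma \ref{Major} with $\lambda=2^k$. By \eqref{Spe}, $D_ie_k=2^kL^{-1}\eta_i(S^{-1}D)e_k$. So \eqref{fS} gives
$$[D_ie_k]_{\ell_k} \lesssim 2^{k-d}\,[e_k]_{\ell_k}.$$

The functions $(\psi_j\mu^\circ)(2^j\xi)$ lie in $\mathcal{C}_c^\infty$, vanish on $\{\xi'=0\}$, and coincide for all $j \ge 2$. Taylor's formula in $\xi'$ therefore gives
$$(\psi_j\mu^\circ)(\xi)=\sum_{i \ge 2}2^{-j}\xi_i\,g_{ij}(2^{-j}\xi),$$
where the $g_{ij}$ run over a finite subset of $\mathcal{C}_c^\infty$. Since $\ell_j \ge 2^{-j}$, the kernels of $\psi_j\mu^\circ$ and $g_{ij}(2^{-j}\cdot)$ have $\|\cdot\|_{(\ell_j)}$ norms bounded independently of $j$ and $L$.

Now $\Delta_j\mu^\circ(D)e_k=0$ for $j>k+4$. For $j \le k+4$ we have $[\,\cdot\,]_{\ell_j} \lesssim [\,\cdot\,]_{\ell_k}$ by Lemma \ref{Amal} iii). Estimating with and without the factorization of $\psi_j\mu^\circ$, we find
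\begin{align*}
2^{jn/r}\big[\Delta_j\mu^\circ(D)e_k\big]_{\ell_j} &\le C_\mu\, 2^{(j-k)n/r}\min\{1,2^{k-j-d}\}\,L^{(n-1)/r}c_k \\
&= C_\mu\, L^{-1/r}\beta(k-j-d)\,c_k,
\end{align*}
where $\beta(t)=2^{-tn/r}\min\{1,2^t\}$. As $r>n$, we have $\beta^{1/2} \in \ell_1(\Z)$. The triangle inequality of Lemma \ref{Amal} i) applies to the series in $k$, because the series converges in $L_p$ and its terms have spectrum in $\Ball_{2^j}$. Therefore
$$\Big(2^{jn/r}\big[\Delta_j\mu^\circ(D)e\big]_{\ell_j}\Big)^{1/2} \le \big(C_\mu L^{-1/r}\big)^{1/2}\sum_k\beta(k-j-d)^{1/2}c_k^{1/2}.$$
Young's inequality in $\ell_{2q}$ completes the proof.
\end{proof}

\begin{remark}
\emph{With the usual Besov norm, the term $j=k$ would carry the factor $L^{-1+(n-1)/p}$, which is small only for $p>n-1$. This is the restriction in \cite{BRWY} for $1$-forms. The amalgam replaces it by $L^{-1+(n-1)/r}$. The loss in \eqref{Equiv} does not accumulate, since we iterate in $\mathcal{N}_L$.}
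\end{remark}

\subsection{Removing the error}

Let $Q(\xi): E \to V$ be a homogeneous symbol such that
\begin{equation}\label{Span}
V=\operatorname{span}\bigcup_{|\omega|=1}\big(\Ran Q(\omega) \cap \Ran Q(-\omega)\big).
\end{equation}
Put $T=Q^\circ(D)$.

\begin{theorem}\label{ThmBesov}
For every $\Phi \in B^{n/p}_{p,q}(\M;V)$ there is $v \in B^{n/p}_{p,q}(\M;E)$ with
$$\|\Phi-Tv\|_\infty+\|v\|_{B^{n/p}_{p,q}} \lesssim \|\Phi\|_{B^{n/p}_{p,q}}.$$
\end{theorem}

\begin{proof}
By \eqref{Span} there are a basis $(\mathbf{b}_i)$ of $V$, unit vectors $\omega_i$ and $E$-valued homogeneous symbols $y_i$ such that
$$\mu_i(\xi)=\mathbf{b}_i-Q(\xi)y_i(\xi)$$
vanishes at $\pm\omega_i$. Write $\Phi=\sum\varphi_i\mathbf{b}_i$ and $\mathcal{N}_L(\Phi)=\max_i\mathcal{N}_L(\varphi_i)$. Let $e_i$ be given by Proposition \ref{Approx} for $\varphi_i$ and $\omega_i$. Put $\widetilde y_i=(1-\chi(2\,\cdot))y_i$, so that $Q^\circ\widetilde y_i=(1-\chi)Qy_i$. Then $\Phi=Y_0+Tv_0+\Phi_1$, where
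$$Y_0=\sum_i(\varphi_i-e_i+\Delta_0e_i)\mathbf{b}_i, \qquad v_0=\sum_i\widetilde y_i(D)e_i, \qquad \Phi_1=\sum_i\mu_i^\circ(D)e_i.$$
Proposition \ref{Approx} and Lemma \ref{Bern} give
$$\|Y_0\|_\infty+\|v_0\|_B \le C_L\mathcal{N}_L(\Phi), \qquad \mathcal{N}_L(\Phi_1) \le CL^{-1/r}\mathcal{N}_L(\Phi).$$
Fix $L$ with $CL^{-1/r} \le \frac12$, and repeat the construction with $\Phi_1,\Phi_2,\ldots$ By \eqref{Equiv}, $\Phi_j \to 0$ in $B$. The series $v=\sum v_j$ converges in $B$, and $\Phi-Tv=\sum Y_j$ converges in both $L_p$ and $\M$, with the required bounds.
\end{proof}

\section{\bf Critical Sobolev spaces}

In this section $1<p<\infty$, $s=n/p$, $H=H^s_p$ and $B=B^s_{p,p}$. Let
$$K_t(z)=c_nt\,(t^2+|z|^2)^{-(n+1)/2}$$
be the Poisson kernel. Given $g \in L_p(\M)_+$, put $g_k=K_{2^{-k}} * g$ for $k \ge 0$, and $g_{-1}=0$. By Lemma \ref{Bern}, $\|g_k\|_\infty \lesssim 2^{ks}\|g\|_p$. The scalar inequality $K_t(x+z) \le (1+|z|/t)^{n+1}K_t(x)$ gives the Harnack inequalities
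\begin{equation}\label{Harnack}
(1+2^k|z|)^{-n-1}g_k \le \sigma^z(g_k) \le (1+2^k|z|)^{n+1}g_k.
\end{equation}

\subsection{Growth of Poisson averages}

For positive $x,y \in L_p$ let
$$J(x,y)=\tau(x^p)+(p-1)\tau(y^p)-p\,\tau(xy^{p-1}).$$

\begin{lemma}\label{Two}
Let $\lambda>1$ and let $x,y \in \M \cap L_p$ be positive. There is $h \ge 0$ with $x \le \lambda y+h$ and $\|h\|_p^p \le C_{\lambda,p}\,J(x,y)$.
\end{lemma}

\begin{proof}
Put $a=x^{p/2}-y^{p/2}$. For scalars $\alpha,\beta \ge 0$ we have
$$(\alpha^{p/2}-\beta^{p/2})^2 \le C_p\big(\alpha^p+(p-1)\beta^p-p\alpha\beta^{p-1}\big).$$
Indeed, on $\alpha+\beta=1$ the right side vanishes only at $\alpha=\beta$, where both sides vanish exactly to second order. We pass to operators by Klein's argument. Suppose $x=\sum\alpha_ie_i$ and $y=\sum\beta_jf_j$, where $(e_i)$ and $(f_j)$ are finite partitions of the same projection of finite trace. Multiplying the scalar inequality by $\tau(e_if_j) \ge 0$ and summing gives $\|a\|_2^2 \le C_pJ(x,y)$. Spectral approximation extends this to all $x,y$.

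Next, let $1+\varepsilon=\lambda^p$. Then
$$x^p=(y^{p/2}+a)^2 \le \lambda^py^p+(1+\varepsilon^{-1})a^2=:c.$$
By operator monotonicity, $h=c^{1/p}-\lambda y$ is positive and $x \le \lambda y+h$. The reverse form of \eqref{Rot} gives $\tau(h^p)+\lambda^p\tau(y^p) \le \tau(c)$. Thus $\tau(h^p) \le (1+\varepsilon^{-1})\|a\|_2^2$.
\end{proof}

\begin{lemma}\label{Growth}
Given $\Lambda>1$ and $g \in L_p(\M)_+$, there are $h_k \ge 0$ for $k \ge 0$ with
$$g_k \le \Lambda g_{k-1}+h_k, \qquad \spec(h_k) \subset \Ball_{C_\Lambda 2^k}, \qquad \sum_k\|h_k\|_p^p \le C_\Lambda\|g\|_p^p.$$
\end{lemma}

\begin{proof}
Let $\lambda=\Lambda^{1/3}$ and choose $0<\delta<1$ so small that
$$\int\rho(y)(1+\delta+\delta|y|)^{-n-1}dy \ge \lambda^{-1}, \qquad \int\rho(y)(1+\delta|y|)^{n+1}dy \le \lambda.$$
For $k \ge 1$ we have $g_{k-1}=K_{2^{-k}} * g_k$, and therefore
$$\int K_{2^{-k}}(z)\,J(\sigma^{-z}g_k,g_{k-1})\,dz=\|g_k\|_p^p-\|g_{k-1}\|_p^p=:I_k.$$
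This identity is trivially true for $k=0$ as well. The integrand is nonnegative and $\sum I_k \le \|g\|_p^p$. The integral of $K_{2^{-k}}$ over $|z| \le \delta2^{-k}$ does not depend on $k$. So there is $z_k$ in this ball with $J(\sigma^{-z_k}g_k,g_{k-1}) \le C_\delta I_k$. Lemma \ref{Two} provides $h_k' \ge 0$ with
$$\sigma^{-z_k}(g_k) \le \lambda g_{k-1}+h_k', \qquad \|h_k'\|_p^p \le C_\Lambda I_k.$$
Convolve this inequality with $\rho_k(y)=(2^k/\delta)^n\rho(2^ky/\delta)$. By \eqref{Harnack} and the choice of $\delta$, we get $\lambda^{-1}g_k \le \lambda^2g_{k-1}+\rho_k * h_k'$. Take $h_k=\lambda\,\rho_k * h_k'$.
\end{proof}

\begin{proposition}\label{Wolff}
Let $g \in L_p(\M)_+$ and let $(\varphi_k)_{k \ge 0}$ satisfy
$$\varphi_k \lhd 2^{-ks}g_k, \qquad \spec(\varphi_k) \subset \Ball_{2^{k+1}}.$$
Then $\varphi=\sum\varphi_k$ converges in $L_p$, and there is $e \in B$ with
$$\|\varphi-e\|_\infty+\|e\|_B \lesssim \|g\|_p.$$
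\end{proposition}

\begin{proof}
The convergence follows from $\|\varphi_k\|_p \le 2^{1-ks}\|g\|_p$. We may assume that the $\varphi_k$ are self-adjoint. Apply Lemma \ref{Growth} with $\Lambda=2^{s/2}$, and define $\varepsilon$ by $2^{-s/2}=1-2\varepsilon$. Put
$$\Gamma_k=2^{-ks}g_k, \qquad U_k=2(1+\varepsilon^{-1})2^{-ks}h_k.$$
Since $(1+\varepsilon^{-1})(1-2\varepsilon) \le \varepsilon^{-1}-1$, we have
\begin{equation}\label{Gam}
(1+\varepsilon^{-1})\Gamma_k \le (\varepsilon^{-1}-1)\Gamma_{k-1}+\tfrac12U_k.
\end{equation}
By Lemma \ref{Bern}, $\|\Gamma_k\|_\infty+\|U_k\|_\infty \lesssim \|g\|_p$. We normalize $\|g\|_p$ to be a small constant, so that $U_k \le \1$ and $\Gamma_k \le \frac12\varepsilon^2\1$. Let $F_{-1}=0$ and
$$F_k=(\1-U_k)F_{k-1}(\1-U_k)+\varphi_k.$$

We claim that $\pm F_k \le \1-\varepsilon^{-1}\Gamma_k$. This holds for $k=-1$. Assume it for $k-1$, and write $U=U_k$ and $\Gamma=\Gamma_{k-1}$. From $U\Gamma+\Gamma U \le \varepsilon\Gamma+\varepsilon^{-1}U\Gamma U$ we obtain
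$$(\1-U)\Gamma(\1-U) \ge (1-\varepsilon)\Gamma-\varepsilon^{-1}U\Gamma U \ge (1-\varepsilon)\Gamma-\tfrac{\varepsilon}{2}U.$$
Using $(\1-U)^2 \le \1-U$ and then \eqref{Gam},
\begin{align*}
\pm F_k+\varepsilon^{-1}\Gamma_k &\le (\1-U)(\1-\varepsilon^{-1}\Gamma)(\1-U)+(1+\varepsilon^{-1})\Gamma_k \\
&\le \1-\tfrac12U-(\varepsilon^{-1}-1)\Gamma+(1+\varepsilon^{-1})\Gamma_k \ \le \ \1.
\end{align*}
This proves the claim. In particular $\|F_k\|_\infty \le 1$.

Let $e_k=F_{k-1}+\varphi_k-F_k=U_kF_{k-1}+F_{k-1}U_k-U_kF_{k-1}U_k$. Then $\|e_k\|_p \lesssim 2^{-ks}\|h_k\|_p$. By induction, $F_k$ and $e_k$ have spectrum in $\Ball_{C2^k}$ with $C=4C_\Lambda+2$. So $e=\sum e_k$ satisfies $\|e\|_B \lesssim \|g\|_p$ by Lemma \ref{LP} i). Finally, $\varphi-e$ is the $L_p$-limit of $F_k$, and hence a contraction.
\end{proof}

\subsection{A splitting lemma}

The next result is needed for $p>2$. For functions it amounts to separating the sets where $|a_k| \le \varepsilon g$ and $|a_k|>\varepsilon g$.

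\begin{lemma}\label{Split}
Let $p>2$ and $\varepsilon>0$. Given finitely many self-adjoint $a_k \in \M \cap L_p$, put $g=(\sum|a_k|^p)^{1/p}$. There are self-adjoint $a_k',a_k''$ with
$$a_k=a_k'+a_k'', \qquad \pm a_k' \le \varepsilon g, \qquad \sum_k(a_k'')^2 \le C_{\varepsilon,p}\,g^2.$$
\end{lemma}

\begin{proof}
Let $f_i$ be the spectral projection of $g$ for $(2^i,2^{i+1}]$, $i \in \Z$. It vanishes for large $i$. Since $|a_k|^p \le g^p$, we have $a_k^2 \le g^2$. Hence $a_k$ is supported by $\sum f_i$, and
$$\|a_kf_j\|_\infty \le 2^{j+1}, \qquad \|f_ia_kf_j\|_\infty \le 2^{1+\min\{i,j\}}.$$
Fix $\delta>0$ and an integer $R \ge 1$. Let $t_i(x)=x$ for $|x|>\delta2^i$, and $t_i(x)=0$ otherwise. Define
$$b_{kl}=\sum_{j \in \Z}f_{j+l}\,t_{\min\{j,j+l\}}(a_k)\,f_j, \qquad a_k''=\sum_{|l| \le R}b_{kl}.$$
The series converge in norm. Since $b_{kl}^*=b_{k,-l}$, the operator $a_k''$ is self-adjoint. For $|l| \le R$, orthogonality of the $f_{j+l}$ and the bound $t_i(x)^2 \le (\delta2^i)^{2-p}|x|^p$ give
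$$\sum_kb_{kl}^*b_{kl} \le \sum_j(\delta2^{j-R})^{2-p}f_j\,g^pf_j \le (2^{R+1}/\delta)^{p-2}g^2.$$
The last assertion now follows from $(a_k'')^2 \le (2R+1)\sum_{|l| \le R}b_{kl}^*b_{kl}$.

Let $a_k'=a_k-a_k''$. Then $\|f_ia_k'f_j\|_\infty \le \beta(i-j)2^{(i+j)/2}$, where $\beta(l)=\delta2^{-|l|/2}$ for $|l| \le R$ and $\beta(l)=2^{1-|l|/2}$ otherwise. For any vector $v$,
$$|\langle a_k'v,v\rangle| \le \sum_{i,j}\beta(i-j)2^{(i+j)/2}\|f_iv\|\|f_jv\| \le \|\beta\|_{\ell_1}\sum_i2^i\|f_iv\|^2 \le \|\beta\|_{\ell_1}\langle gv,v\rangle.$$
Choose $\delta$ and $R$ so that $\|\beta\|_{\ell_1} \le \varepsilon$.
\end{proof}

\subsection{From Besov to Sobolev}

\begin{theorem}\label{ThmSob}
Let $Q$ satisfy \eqref{Span} and let $T=Q^\circ(D)$. For every $\Phi \in H^{n/p}_p(\M;V)$ there is $v \in H^{n/p}_p(\M;E)$ with
$$\|\Phi-Tv\|_\infty+\|v\|_{H^{n/p}_p} \lesssim \|\Phi\|_{H^{n/p}_p}.$$
\end{theorem}

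\begin{proof}
\textbf{The case $p \le 2$.} Let $\varphi$ be a coordinate of $\Phi$ and put $x=\langle D\rangle^s\varphi$. Then $\Delta_k\varphi=2^{-ks}\kappa_k * x$ with $\widehat\kappa_k=2^{ks}\langle\xi\rangle^{-s}\psi_k$, and $|\kappa_k| \le CK_{2^{-k}}$. So Proposition \ref{Wolff} applies with $g=C(|\re x|+|\im x|)$. Up to a bounded element, $\Phi$ therefore belongs to $B$, with control of both norms. Theorem \ref{ThmBesov} provides $v \in B$, and $B \subset H$ by Lemma \ref{LP} ii).

\medskip\noindent\textbf{The case $p>2$.} Now $H \subset B$. It suffices to decompose every $\Phi$ with $\|\Phi\|_B=1$ as
\begin{equation}\label{Step}
\Phi=Y_0+Tv_0+\Phi_1, \qquad \|Y_0\|_\infty+\|v_0\|_H \le C, \qquad \|\Phi_1\|_B \le \tfrac12,
\end{equation}
and to iterate as in Theorem \ref{ThmBesov}. By that theorem, $\Phi=Y+T\widetilde v$ with $\|Y\|_\infty+\|\widetilde v\|_B \lesssim 1$. Write $\widetilde v$ as a sum of $2\dim E$ terms $x\mathbf{b}$, where $\mathbf{b} \in E$ is a unit vector, $x=x^*$ and $\|x\|_B \lesssim 1$.

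Fix one such term and $\varepsilon>0$. Choose $K$ such that $x^\flat=x-\sum_{k \le K}\Delta_kx$ has $\|x^\flat\|_B \le \varepsilon$. Apply Lemma \ref{Split} to $a_k=2^{ks}\Delta_kx$, $0 \le k \le K$. Here $\|g\|_p \le \|x\|_B \lesssim 1$. We get $x=x^\flat+x'+x''$ with
$$x'=\sum_{k \le K}2^{-ks}\widetilde\Delta_ka_k', \qquad x''=\sum_{k \le K}2^{-ks}\widetilde\Delta_ka_k''.$$
We have $\|T(x^\flat\mathbf{b})\|_B \lesssim \varepsilon$, and $\|x''\|_H \le C_\varepsilon$ by Lemma \ref{LP} iii). Each coordinate of $T(x'\mathbf{b})$ has the form $\sum2^{-ks}\kappa_k * a_k'$, where $\widehat\kappa_k$ is supported in $\Ball_{2^{k+1}}$ and $|\kappa_k| \le CK_{2^{-k}}$. Thus $\kappa_k * a_k' \lhd C\varepsilon g_k$. By Proposition \ref{Wolff}, $T(x'\mathbf{b})$ is the sum of an element of norm $O(\varepsilon)$ in $\M$ and an element of norm $O(\varepsilon)$ in $B$.

Let $v_0$ be the sum of the terms $x''\mathbf{b}$. Collect $Y$ and the bounded parts in $Y_0$, and the remaining parts in $\Phi_1$. Then $\|\Phi_1\|_B \lesssim \varepsilon$, and \eqref{Step} holds for a small fixed $\varepsilon$.
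\end{proof}

\section{\bf Differential operators}

We now specialize to $\RR_\Theta$ and $\A_\Theta$. In $\A_\Theta$ we have $\Delta_0a=\tau(a)\1$ and $\psi(2^{-k}D)=0$ for $k \le 0$. In $\RR_\Theta$ we use the triples \eqref{Resc} with $R$ a power of $2$. Passing to them replaces $D$ by $RD$ and multiplies $\|\cdot\|_p$ by $R^{-n/p}$. In particular, Lemma \ref{Bern} holds in $\RR_\Theta$ for all $\lambda>0$, and
\begin{equation}\label{Low}
\lim_{R \to \infty}\|\chi(RD)a\|_\infty=0 \qquad \mbox{for } a \in L_p(\RR_\Theta), \ p<\infty.
\end{equation}

\subsection{Bounded solutions}

\begin{proof}[Proof of Theorem A]
The symbol $Q(\xi)=P(\xi)/|\xi|^m$ satisfies \eqref{Span}, because $Q(-\xi)=\pm Q(\xi)$. Take $v$ from Theorem \ref{ThmBesov} or Theorem \ref{ThmSob}, and put $u=|D|^{-m}(1-\chi(D))v$. Then $P(D)u=Tv$, and \eqref{Hom} gives
$$\|Y\|_\infty+|Y|_{X^s}+|u|_{X^{s+m}} \lesssim |\Phi|_{X^s}+\|\Phi\|_p$$
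for every admissible triple. In $\A_\Theta$ we have $\Delta_0\Phi=0$, so the last term may be dropped.

In $\RR_\Theta$ we apply this estimate to the triple \eqref{Resc} and replace $u$ by $R^mu$. Since $s=n/p$, all terms keep their form except the last, which becomes $R^{-s}\|\Phi\|_p$. If $\Phi \neq 0$, then $|\Phi|_{X^s}>0$ by \eqref{Low}. We conclude by taking $R$ large.
\end{proof}

\begin{corollary}\label{CorDiv}
Let $f \in L_n(\M)$, with $\tau(f)=0$ if $\M=\A_\Theta$. There are $Y_1,\ldots,Y_n \in \M$ with $\sum_j\partial_jY_j=f$ in the sense of distributions and
$$\sum_j\|Y_j\|_\infty+\sum_{i,j}\|\partial_iY_j\|_n \le C_n\|f\|_n.$$
\end{corollary}

\begin{proof}
Suppose first that $\spec(f)$ is compact and avoids $0$. Let $\Phi_j=\mu_j(D)f$ with $\mu_j(\xi)=\xi_j/(2\pi i|\xi|^2)$. Then $\operatorname{div}\Phi=f$, and $|\Phi|_{H^1_n} \lesssim \|f\|_n$ by Mikhlin's theorem. Regard $\Phi$ as an $(n-1)$-form and apply Theorem A to the exterior derivative. The resulting $Y$ has $\operatorname{div}Y=f$, and $\|\partial_iY_j\|_n \lesssim |Y|_{H^1_n}$.

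Such $f$ are dense in the class considered. In $\RR_\Theta$ this follows from \eqref{Low} applied to elements of $L_1 \cap \M$. A general $f$ is therefore a series $\sum f^{(k)}$ of them with $\sum\|f^{(k)}\|_n \le 2\|f\|_n$, and we add the corresponding solutions.
\end{proof}

\subsection{$L_1$ estimates}

The following dual statement applies, for instance, to divergence-free vector fields.

\begin{proposition}\label{Dual}
Let $Q$ satisfy \eqref{Span} and let $1<t\le\infty$. If $f \in L_1(\M;V)$ satisfies $(\eta Q^*)(D)f=0$ for all $\eta \in \mathcal{C}_c^\infty(\R^n \setminus \{0\})$, then
$$\sum_{k \in \Z}2^{-kn/t'}\big\|\psi(2^{-k}D)f\big\|_t \lesssim \|f\|_1.$$
\end{proposition}

\begin{proof}
Let $p=t'$ and $s=n/p$. Write $\langle f,\Psi\rangle=\sum_i\tau(f_i^*\Psi_i)$ in orthonormal coordinates. Choose $\Psi_k$ with $\|\Psi_k\|_p \le 1$ and $\langle\Delta_kf,\Psi_k\rangle \gtrsim \|\Delta_kf\|_t$. By Lemma \ref{LP} i),
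$$\Phi=\sum_{k=1}^K2^{-ks}\Delta_k\Psi_k$$
is bounded in $B^s_{p,\infty}$ uniformly in $K$. Theorem \ref{ThmBesov} gives $\Phi=Y+Tv$ with $\|Y\|_\infty \lesssim 1$ and $v \in L_p$.

The operator $\Pi=\chi(2^{-K-1}D)$ fixes $\Phi$, so $\Phi=\Pi Y+T\Pi v$. The element $\Pi v$ is bounded and has compact spectrum. Hence $T\Pi v=(\eta Q)(D)\Pi v$ for some real $\eta \in \mathcal{C}_c^\infty(\R^n \setminus \{0\})$, and $\langle f,T\Pi v\rangle=0$. It follows that
$$\sum_{k=1}^K2^{-ks}\|\Delta_kf\|_t \lesssim \langle f,\Phi\rangle=\langle f,\Pi Y\rangle \lesssim \|f\|_1.$$
This settles the case of $\A_\Theta$. For the triple \eqref{Resc} with $R=2^j$, both sides acquire the factor $R^{-n}$ and the sum starts at $k=1-j$. Letting $K,j \to \infty$ settles the case of $\RR_\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $Q(\xi): V \to V$ be the orthogonal projection onto $(\Ran A(\xi))^\perp$. By ellipticity it is a homogeneous symbol. It is even, and \eqref{Span} is exactly the canceling condition. Since $Q^*A=0$, Proposition \ref{Dual} applies to $f=A(D)u$. The symbol $(A^*A)^{-1}A^*$ is smooth off the origin and homogeneous of degree $-m$, so
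$$\|\psi(2^{-k}D)u\|_t \lesssim 2^{-km}\|\psi(2^{-k}D)f\|_t.$$
This proves i).

For ii), let $t_1=n/(n-l)$, fix $1<t<t_1$ and put $x_k=\psi(2^{-k}D)\partial^\alpha u$. The elementary inequality $\|x\|_{t_1,1} \lesssim \|x\|_t^{t/t_1}\|x\|_\infty^{1-t/t_1}$ and Lemma \ref{Bern} give
$$\|x_k\|_{t_1,1} \lesssim 2^{k(n/t-n/t_1)}\|x_k\|_t \lesssim 2^{k(m-n/t')}\|\psi(2^{-k}D)u\|_t.$$
The series $\sum_kx_k$ converges to $\partial^\alpha u$ in $L_1+\M$, by \eqref{Low} in $\RR_\Theta$ and because $\tau(u)=0$ in $\A_\Theta$. Since $L_{t_1,1}(\M)$ is a Banach space under an equivalent norm, ii) follows from i).
\end{proof}

\end{document}
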